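\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\betti}{\beta_1^{(2)}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Exp}{\mathbb{E}}

\begin{document}

\title{Paradoxical towers in groups with\\ positive first $\ell^2$-Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  Paradoxical towers were introduced by Gardella, Geffen, Kranz and Naryshkin
  as a tool for classifying crossed products by non-amenable groups.
  The groups known to have them all contain a non-abelian free subgroup,
  and it has been asked whether this is forced. We show that every countable
  group with positive first $\ell^2$-Betti number has paradoxical towers.
  It follows that there are infinite finitely generated torsion groups with
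  paradoxical towers. For some of these three towers suffice, which is
  optimal, since two towers always produce a free subgroup. The proof reduces
  the existence of towers to a counting inequality, and derives this inequality
  by evaluating a harmonic cocycle along a random walk.
\end{abstract}

\tableofcontents

\section{Introduction}

A group is non-amenable precisely when it admits a paradoxical decomposition.
For applications in dynamics one often needs more: the group should be covered by
a bounded number of translates of sets which are arbitrarily \emph{small},
in the sense that any prescribed finite family of their translates is disjoint.
Gardella, Geffen, Kranz and Naryshkin \cite{GGKN} call such configurations
\emph{paradoxical towers}. They prove that the amenable, minimal and topologically
free actions of a group with paradoxical towers have classifiable, purely infinite
crossed products.

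The examples in \cite{GGKN} include the non-amenable hyperbolic groups, many
amalgamated products and HNN extensions, and various lattices. They are obtained from
actions on boundaries, of the kind studied in \cite{LacaSpielberg,JolissaintRobertson},
and they all contain the free group $F_2$.
Gardella's recent survey asks for further examples \cite[Problem 6.1.4]{Gardella},
and it asks whether a group with paradoxical towers must contain $F_2$
\cite[Question 6.1.5]{Gardella}. This is the analogue, for paradoxical towers,
of the von Neumann--Day problem.

We answer this question in the negative. The answer comes from a general
existence theorem which involves no boundary: a countable group $G$
has paradoxical towers as soon as its first $\ell^2$-Betti number satisfies
$$
  \betti(G) > 0
  \,.
$$
Osin \cite{Osin} has constructed finitely generated torsion groups with this property.
Before explaining the argument we look at the classical example, which shows
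what has to be replaced.

\paragraph{The case of the free group.}

Let $F_2$ be free on $a$ and $b$, and let $D \subset F_2$ be finite.
Choose two infinite reduced words which lie in different orbits, have trivial
stabilizers, and contain both $a$ and $a^{-1}$ infinitely often. Their translates
under $D$ are $2|D|$ distinct points of the boundary. Let $u$ be a long prefix of
the first word, ending in $a$, and let $v$ be a long prefix of the second,
ending in $a^{-1}$. Write $A_1$ and $A_2$ for the sets of reduced words beginning
with $u$ and with $v$. If the prefixes are long enough, the sets $dA_i$ with $d \in D$
are pairwise disjoint. On the other hand
$$
  F_2 = u^{-1}A_1 \cup v^{-1}A_2
  \,,
$$
since no word begins with both $a^{-1}$ and $a$.

The argument depends on the fact that a single edge disconnects the Cayley graph.
Such cuts are not available in an infinite torsion group. But there is a linear
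version of the same geometry. Send each element of $F_2$ to the path leading to it from
the identity, regarded as a square-summable function on the edges. This is an
unbounded cocycle with values in a multiple of the regular representation.
Cocycles of this kind exist whenever $\betti(G) > 0$.

\paragraph{The formulation as a counting problem.}

To make use of a cocycle we first remove the infinite sets $A_i$ from the problem.
We show that an infinite group has paradoxical towers if and only if there are
constants $n$ and $C$ with the following property. For every finite set $E$ there is
a set $S$ with at most $n$ elements such that
\begin{equation}
  \label{counting}
  SF \subset EY
  \quad \Longrightarrow \quad
  |F| \leq C\,|Y|
\end{equation}
for all finite subsets $F$ and $Y$ of the group. The essential point is that $C$ does
not depend on $E$. The passage from (\ref{counting}) back to towers uses
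the extension of Hall's marriage theorem to hypergraphs by Aharoni and Haxell
\cite{AharoniHaxell}.

A cocycle turns (\ref{counting}) into linear algebra. It gives a map $\Phi$ from the group to
a Hilbert space which sends each set $Ey$ into a ball of fixed radius. If
$\{1,g\}F \subset EY$, then the vectors $\Phi(gx) - \Phi(x)$, for $x \in F$, lie within
a bounded distance of the span of $\Phi(Y)$. We choose $g$ by a long random walk.
These vectors are then long and, on average, sufficiently close to orthogonal that
the span must have dimension proportional to $|F|$.

The closest precedent for this strategy is the work of Ershov, Golan and Sapir
\cite{EGS}, who combine Hall-type matching arguments with the first $\ell^2$-Betti
number in order to bound Tarski numbers, in particular those of Osin's groups.
That is a problem at one fixed scale, whereas towers require a bound which is uniform
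over all scales $E$. Moments of harmonic cocycles along random walks are
studied in \cite{ErschlerOzawa}. Our fourth moment estimate is an elementary instance
of the noncommutative Burkholder inequalities \cite{JungeXu}. We prove it directly
because we need the constants.

\paragraph{Outline.}

The article is organized in the following way.

\begin{itemize}
  \item
    Part \ref{background} fixes our conventions and collects the facts about
    $\ell^2$-Betti numbers that we quote.
  \item
    Part \ref{main results} summarizes the results.
  \item
    Part \ref{dispersing} shows that the existence of paradoxical towers is
    equivalent to the counting inequality.
  \item
    Part \ref{from cocycles} derives the counting inequality from a harmonic cocycle,
    and constructs the cocycles we need.
  \item
    Part \ref{groups} combines these steps to prove the main theorems.
  \item
    Part \ref{crossed products} records the consequences for crossed products.
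\end{itemize}

The theorem of Aharoni and Haxell is stated in the appendix.

\section{Towers, cocycles and Betti numbers}
\label{background}

All groups are countable and discrete.

\subsection{Paradoxical towers}

\begin{definition}[paradoxical towers \cite{GGKN}]
  \label{towers}
  A group $G$ has {\bf $n$-paradoxical towers} if for every finite set $D \subset G$
  there are subsets $A_1, \dots, A_n \subset G$ and elements $g_1, \dots, g_n \in G$
  such that
  \begin{enumerate}
    \item the sets $dA_i$, indexed by $(d,i) \in D \times \{1,\dots,n\}$,
      are pairwise disjoint;
    \item $G = g_1 A_1 \cup \dots \cup g_n A_n$.
  \end{enumerate}
  It has {\bf paradoxical towers} if this holds for some $n$.
\end{definition}

We may always take $D$ to be non-empty. We shall also consider a weaker form of the
first condition. If the second condition holds and every element of $G$ lies in $dA_i$ for at
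most $C$ pairs $(d,i)$, we say that the $A_i$ and $g_i$ form
\emph{$n$ towers for $D$ with overlap at most $C$}.
Definition \ref{towers} is the case $C = 1$.

\subsection{Conventions for the group von Neumann algebra}

Let $LG$ be the group von Neumann algebra of $G$, with its canonical trace $\tau$.
We regard $G$ as a group of unitaries in $LG$, and $LG$ as a dense subspace of
$\ell^2 G$. Left and right multiplication make $\ell^2 G$ into a bimodule over $LG$.
We write $\|\cdot\|$ for operator norms and $\|\cdot\|_2$ for Hilbert space norms.
For $a \in LG$, Parseval's identity reads
\begin{equation}
  \label{parseval}
  \|a\|_2^2 = \sum_{g \in G} |\tau(ag)|^2
  \,.
\end{equation}

Elements of $(\ell^2 G)^k$ are written as rows. For $u, v \in (LG)^k$ we therefore have
$uv^* \in LG$ and $v^*u \in M_k(LG)$. Let $\Tr$ be the trace on $M_k(LG)$ given by
summing $\tau$ over the diagonal entries. The inner product is then
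$$
  \langle u, v \rangle = \tau(uv^*) = \Tr(v^*u)
  \,.
$$
We often use that $\tau(aa') \leq \|a'\|\,\tau(a)$ for positive $a$ and $a'$,
and likewise for $\Tr$.

\subsection{Cocycles and the first $\ell^2$-Betti number}
\label{facts}

A \emph{cocycle} is a map $b : G \to (\ell^2 G)^k$ with
$$
  b(gh) = b(g) + g\,b(h)
  \,.
$$
It is a \emph{coboundary} if $b(g) = g\xi - \xi$ for some vector $\xi$.
We need three facts about the invariant $\betti(G) \in [0,\infty]$.

\begin{itemize}
  \item[(B1)]
    If $\betti(G) > 0$, then $G$ is non-amenable \cite{CheegerGromov}, and there is a
    cocycle $G \to \ell^2 G$ which is not a coboundary \cite[Section 2]{PetersonThom}.

  \item[(B2)]
    Suppose that $G$ is generated by $x_1, \dots, x_d$. Let $e_1, \dots, e_d$ be the
    standard rows in $(LG)^d$, and identify $ge_j$ with the edge from $g$ to $gx_j$ of
    the Cayley graph. Then $(\ell^2 G)^d$ is the space of square-summable 1-chains,
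    with boundary operator $\partial(ge_j) = gx_j - g$. Let $\mathcal{H}$ be the
    space of chains in $\ker \partial$ which are orthogonal to all finitely
    supported cycles. It is invariant under $G$, so the orthogonal projection onto it
    is right multiplication by a matrix $P = P^* = P^2 \in M_d(LG)$. One has
    $$
      \betti(G) = \Tr(P)
      \,.
    $$
    This is the usual description by harmonic Dirichlet functions, see
    \cite{BekkaValette} and \cite[Section 10.8]{LyonsPeres}.

  \item[(B3)]
    For every $d \geq 2$ and $\varepsilon > 0$ there is a torsion group generated by $d$
    elements with $\betti \geq d - 1 - \varepsilon$ \cite{Osin}. For every prime $p$ there
    is a finitely generated residually finite $p$-group with $\betti > 0$
    \cite{LueckOsin}.
\end{itemize}

\section{Main results}
\label{main results}

\subsection{Towers from the first $\ell^2$-Betti number}

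We prove in theorem \ref{betti theorem} that every countable group $G$ with
$\betti(G) > 0$ has paradoxical towers. If $G$ is generated by $d$ elements, the
number of towers is bounded in terms of $d$ and $\betti(G)$ alone. In particular three towers
suffice whenever
$$
  2\,\betti(G) > d + 3
  \,.
$$

\subsection{Towers without free subgroups}

Theorem \ref{torsion theorem} determines exactly for which $n$ the existence of
$n$-paradoxical towers forces a free subgroup:
\begin{itemize}
  \item a non-trivial group with 2-paradoxical towers contains $F_2$;
  \item there is an infinite finitely generated torsion group with 3-paradoxical towers.
\end{itemize}

\subsection{A criterion for towers}

The existence statements rest on theorem \ref{criterion}, which holds for all infinite groups.
It says that paradoxical towers, towers with bounded overlap and the counting inequality
(\ref{counting}) are equivalent. As a further application we show in
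theorem \ref{extensions} that the class of groups with paradoxical towers is closed under
arbitrary extensions.

\section{Dispersing sets}
\label{dispersing}

We begin by giving the counting inequality a name.

\begin{definition}[dispersing set]
  Let $E$ and $S$ be non-empty finite subsets of $G$, and let $C > 0$.
  We call $S$ {\bf $(E,C)$-dispersing} if $|F| \leq C|Y|$ for all
  finite sets $F, Y \subset G$ with $SF \subset EY$.
\end{definition}

\paragraph{Remark.}
Every $S$ is $(E,|E|)$-dispersing. What we look for are sets for which both $|S|$ and $C$
stay bounded as $E$ grows.

\subsection{From towers to dispersing sets}

\begin{proposition}
  \label{towers to dispersing}
  Let $A_i$ and $g_i$ form $n$ towers for $D$ with overlap at most $C$, and put
  $S = \{g_1^{-1}, \dots, g_n^{-1}\}$. Then there is a map $s : G \to S$ such that
  every element of $G$ lies in $D\,s(x)\,x$ for at most $C$ elements $x \in G$.
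  Moreover $S$ is $(D^{-1},C)$-dispersing.
\end{proposition}

\begin{proof}
  For each $x$ choose $i(x)$ with $x \in g_{i(x)}A_{i(x)}$, and put
  $s(x) = g_{i(x)}^{-1}$. Fix $y \in G$. If $y = d\,s(x)\,x$ with $d \in D$, then
  $y \in dA_{i(x)}$, and $x = g_{i(x)}d^{-1}y$ is determined by the pair $(d,i(x))$.
  There are at most $C$ such pairs, which proves the first claim.

  If $SF \subset D^{-1}Y$, then each of the sets $D\,s(x)\,x$ with $x \in F$ meets $Y$.
  Hence $|F| \leq C|Y|$.
\end{proof}

\subsection{From dispersing sets to towers}

\begin{proposition}
  \label{dispersing to towers}
  Let $D \subset G$ be finite and non-empty, and put $E = D^{-1}DD^{-1}D$.
  If $S = \{s_1, \dots, s_n\}$ is $(E,1)$-dispersing, then there are $n$ towers for $D$
  with overlap at most $1$.
\end{proposition}

The $s_i$ are not required to be distinct.

\begin{proof}
  For $x \in G$ let $H_x$ be the hypergraph on the vertex set $G$ whose edges are
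  $Ds_1x, \dots, Ds_nx$. We verify the hypothesis of the theorem of Aharoni and Haxell
  (theorem \ref{AH}).

  Let $F \subset G$ be finite. The edges of $\bigcup_{x \in F} H_x$ are the sets $Dz$ with
  $z \in SF$. Choose $Y \subset SF$ maximal such that the sets $D^{-1}Dy$, for $y \in Y$,
  are pairwise disjoint. By maximality, for each $z \in SF$ the set $D^{-1}Dz$ meets some
  $D^{-1}Dy$ with $y \in Y$. Thus $SF \subset EY$, and so
  $$
    |Y| \geq |F|
    \,.
  $$
  If an edge $Dz$ meets $Dy$, then $z \in D^{-1}Dy$. For given $z$ this happens for at most
  one $y \in Y$. Taking $z \in Y$, we see that the edges $Dy$ with $y \in Y$ form a
  matching of size $|Y|$. Taking $z$ arbitrary, we see that this matching cannot be pinned
  by fewer than $|Y|$ edges.

  It follows that for every finite $F \subset G$ there is a map
  $i : F \to \{1,\dots,n\}$ such that the sets $Ds_{i(x)}x$, for $x \in F$, are pairwise
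  disjoint. By compactness of $\{1,\dots,n\}^G$ there is such a map defined on all of $G$.
  Put
  $$
    A_j = \{ s_j x \;|\; i(x) = j \}\,, \qquad g_j = s_j^{-1}
    \,.
  $$
  The sets $g_jA_j$ cover $G$. If $d\,s_{i(x)}x = d'\,s_{i(x')}x'$ with $d, d' \in D$, then
  $x = x'$, and hence $i(x) = i(x')$ and $d = d'$. So the sets $dA_j$ are pairwise disjoint.
\end{proof}

\subsection{Removing the constant}

Proposition \ref{dispersing to towers} needs $C = 1$. This can be arranged at the price
of enlarging $S$ by a bounded factor.

\begin{proposition}
  \label{amplification}
  Let $G$ be infinite. Suppose that for every non-empty finite $E$ there is an
  $(E,C)$-dispersing set with at most $n$ elements. Then for every such $E$ there is an
  $(E,1)$-dispersing set with at most $n^2 \lceil C^2 \rceil$ elements.
\end{proposition}

\begin{proof}
  Choose any $B \subset G$ with $|B| = \lceil C^2 \rceil$. Let $S_0$ be
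  $(B^{-1}B,C)$-dispersing with $|S_0| \leq n$, and put $K = BS_0$. We claim that
  \begin{equation}
    \label{expansion}
    |KF| \geq C|F|
  \end{equation}
  for all finite $F$. To see this, choose $Y \subset S_0F$ maximal such that the sets
  $By$, for $y \in Y$, are pairwise disjoint. Then $S_0F \subset B^{-1}BY$, so
  $|F| \leq C|Y|$. Therefore
  $$
    |KF| \geq |BY| = |B|\,|Y| \geq C^2 |Y| \geq C|F|
    \,.
  $$

  Now let $E$ be given, and let $S$ be $(E,C)$-dispersing with $|S| \leq n$.
  If $SKF \subset EY$, then $|KF| \leq C|Y|$, and (\ref{expansion}) gives $|F| \leq |Y|$.
  So $SK$ is $(E,1)$-dispersing, and it has at most $n^2\lceil C^2 \rceil$ elements.
\end{proof}

\begin{theorem}
  \label{criterion}
  A group $G$ has $n$-paradoxical towers if and only if for every non-empty finite
  $E \subset G$ there is an $(E,1)$-dispersing set with at most $n$ elements.
  If $G$ is infinite, the following are equivalent:
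  \begin{enumerate}
    \item $G$ has paradoxical towers;
    \item there are $n$ and $C$ such that for every finite $D$ there are $n$ towers for
      $D$ with overlap at most $C$;
    \item there are $n$ and $C$ such that for every non-empty finite $E$ there is an
      $(E,C)$-dispersing set with at most $n$ elements.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The first statement follows from propositions \ref{towers to dispersing} and
  \ref{dispersing to towers}. Condition 1 is a special case of condition 2, which implies
  condition 3 by proposition \ref{towers to dispersing}. Condition 3 implies
  condition 1 by proposition \ref{amplification} and the first statement.
\end{proof}

\section{Dispersing sets from harmonic cocycles}
\label{from cocycles}

\begin{definition}[harmonic pair]
  A {\bf harmonic pair} on $G$ consists of a cocycle $b : G \to (\ell^2 G)^k$ and a
  finitely supported probability measure $\mu$ on $G$ such that
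  \begin{itemize}
    \item the rows $b(s)$, for $s$ in the support of $\mu$, lie in $(LG)^k$ and are not
      all zero;
    \item $\sum_s \mu(s)\, b(s) = 0$.
  \end{itemize}
\end{definition}

The support of $\mu$ need not generate $G$. To a harmonic pair we attach
the positive operators
$$
  R = \sum_s \mu(s)\, b(s)b(s)^* \in LG\,,
  \qquad
  Q = \sum_s \mu(s)\, b(s)^*b(s) \in M_k(LG)
$$
and the numbers
$$
  \sigma = \tau(R) = \Tr(Q) > 0\,,
  \qquad
  \kappa_m = \|R\| + (m+1)\,\|Q\|
  \,.
$$

\subsection{A dimension count}

Let $b$ be a cocycle, and let $w = (w_1, \dots, w_m)$ be a tuple of group elements with
$b(w_i) \in (LG)^k$. Put
$$
  \alpha(w) = \sum_{i=1}^m \|b(w_i)\|_2^2\,,
  \qquad
  \gamma(w) = \sum_{i,j=1}^m \|b(w_i)\,b(w_j)^*\|_2^2
  \,.
$$

\begin{proposition}
  \label{dimension count}
  Let $E$ be finite and non-empty, and put $\rho = \max_{e \in E} \|b(e^{-1})\|_2$. If
  \begin{equation}
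    \label{good tuple}
    \alpha(w) - 4m\rho^2 > \sqrt{\gamma(w)/C}
    \,,
  \end{equation}
  then $S = \{1, w_1^{-1}, \dots, w_m^{-1}\}$ is $(E,C)$-dispersing.
\end{proposition}

\begin{proof}
  Put $\Phi(x) = b(x^{-1})$. The cocycle identity gives
  \begin{equation}
    \label{increment}
    \Phi(gx) - \Phi(x) = x^{-1}\, b(g^{-1})
  \end{equation}
  for all $g, x \in G$.

  Let $F$ and $Y$ be finite with $SF \subset EY$. We may assume that $F$ is non-empty.
  Let $V$ be the linear span of $\Phi(Y)$, so that $\dim V \leq |Y|$. Each $z \in SF$ has
  the form $ey$ with $e \in E$ and $y \in Y$. By (\ref{increment}), the vector $\Phi(z)$ lies
  within distance $\rho$ of $V$. Hence each of the vectors
  $$
    v_{i,x} = \Phi(w_i^{-1}x) - \Phi(x) = x^{-1}\,b(w_i)\,,
    \qquad 1 \leq i \leq m, \quad x \in F,
  $$
  lies within distance $2\rho$ of $V$.

  Let $\Pi$ be the orthogonal projection of $(\ell^2 G)^k$ onto $V$, and consider the
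  finite rank operator
  $$
    T = \sum_{i,x} \langle \,\cdot\,, v_{i,x} \rangle\, v_{i,x}
    \,.
  $$
  Write $\mathrm{tr}$ for the ordinary trace of finite rank operators. Then
  \begin{equation}
    \label{lower}
    \mathrm{tr}(\Pi T)
    = \sum_{i,x} \|\Pi v_{i,x}\|_2^2
    \geq |F|\,\big(\alpha(w) - 4m\rho^2\big)
    \,.
  \end{equation}
  On the other hand
  $\langle v_{i,x}, v_{j,x'} \rangle = \tau\big(b(w_i)b(w_j)^*\,x'x^{-1}\big)$.
  Extending the sum over $x'$ from $F$ to $G$ and using (\ref{parseval}), we get
  $$
    \mathrm{tr}(T^2)
    = \sum_{i,j}\ \sum_{x,x' \in F} |\langle v_{i,x}, v_{j,x'} \rangle|^2
    \leq |F|\,\gamma(w)
    \,.
  $$
  The Cauchy--Schwarz inequality for the Hilbert--Schmidt norm now gives
  \begin{equation}
    \label{upper}
    \mathrm{tr}(\Pi T) \leq \sqrt{\dim V}\,\sqrt{\mathrm{tr}(T^2)}
    \leq \sqrt{|Y|\,|F|\,\gamma(w)}
    \,.
  \end{equation}
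  Together, (\ref{good tuple}), (\ref{lower}) and (\ref{upper}) yield
  $$
    |F|\sqrt{\gamma(w)/C} < \sqrt{|Y|\,|F|\,\gamma(w)}
    \,.
  $$
  This forces $\gamma(w) > 0$, and then $|F| < C|Y|$.
\end{proof}

\subsection{Moments along a random walk}

Fix a harmonic pair $(b,\mu)$. We look for tuples satisfying (\ref{good tuple}) among
long random products. By the cocycle identity, $b$ takes values in $(LG)^k$ on all
products of elements of the support of $\mu$.

\begin{proposition}
  \label{moments}
  Let $w_1, \dots, w_m$ be independent, each a product of $t$ independent elements with
  distribution $\mu$. Then
  $$
    \Exp\,\alpha(w) = m\sigma t\,,
    \qquad
    \Exp\,\gamma(w) \leq m\sigma\kappa_m\, t^2 + O(t^{3/2})
    \,,
  $$
  where the implied constant depends only on $b$, $\mu$ and $m$.
\end{proposition}

\begin{proof}
  Let $s_1, s_2, \dots$ be independent with distribution $\mu$, and put
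  $M_t = b(s_1 \cdots s_t)$, with $M_0 = 0$. Fix $t \geq 1$ and abbreviate
  $$
    u = s_1 \cdots s_{t-1}\,, \qquad M = M_{t-1}\,, \qquad a = u\,b(s_t)
    \,,
  $$
  so that $M_t = M + a$. Write $\Exp'$ for the expectation over $s_t$ alone.
  Then
  \begin{equation}
    \label{conditional}
    \Exp'\, a = 0\,, \qquad
    \Exp'\, a^*a = Q\,, \qquad
    \Exp'\, aa^* = uRu^{-1}
    \,.
  \end{equation}
  The first two identities give, by induction on $t$,
  $$
    \Exp\, M_t^*M_t = tQ\,, \qquad \Exp\,\|M_t\|_2^2 = \sigma t
    \,.
  $$
  This proves the formula for $\Exp\,\alpha(w)$.

  For $i \neq j$ the elements $w_i$ and $w_j$ are independent, so
  \begin{equation}
    \label{off diagonal}
    \begin{split}
      \Exp\,\|b(w_i)b(w_j)^*\|_2^2
      &= \Exp\,\Tr\big(b(w_i)^*b(w_i)\;b(w_j)^*b(w_j)\big) \\
      &= t^2\,\Tr(Q^2) \;\leq\; \|Q\|\,\sigma t^2
      \,.
    \end{split}
  \end{equation}

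  For $i = j$ we have to estimate $N_t = \Exp\,\tau\big((M_tM_t^*)^2\big)$.
  Put $X = Ma^* + aM^*$. Then $M_tM_t^* = MM^* + X + aa^*$, and hence
  \begin{align*}
    \tau\big((M_tM_t^*)^2\big)
    ={}& \tau\big((MM^*)^2\big) + 2\tau(MM^*X) \\
    &+ 2\tau(MM^*aa^*) + \tau(X^2) \\
    &+ 2\tau(Xaa^*) + \tau\big((aa^*)^2\big)
    \,.
  \end{align*}
  By (\ref{conditional}) we have $\Exp' X = 0$, so the second term has expectation zero.
  For the two terms in the middle line, (\ref{conditional}) gives
  \begin{align*}
    \Exp'\,\tau(MM^*aa^*) &= \tau(MM^*\,uRu^{-1}) \leq \|R\|\,\|M\|_2^2\,, \\
    \Exp'\,\tau(X^2) &\leq 4\,\Exp'\,\|Ma^*\|_2^2 = 4\,\tau(MQM^*)
      \leq 4\,\|Q\|\,\|M\|_2^2
    \,.
  \end{align*}
  Let $L$ be the maximum of $\|b(s)\|$ over the support of $\mu$. The last line is at most
  $4L^3\|M\|_2 + L^4$, and $\Exp\,\|M\|_2 \leq \sqrt{\sigma t}$. Altogether
  $$
    N_t - N_{t-1}
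    \leq \big(2\|R\| + 4\|Q\|\big)\,\sigma\,(t-1) + 4L^3\sqrt{\sigma t} + L^4
    \,.
  $$
  Summing over $t$ gives
  \begin{equation}
    \label{diagonal}
    N_t \leq \big(\|R\| + 2\|Q\|\big)\,\sigma t^2 + O(t^{3/2})
    \,.
  \end{equation}
  The sum $\Exp\,\gamma(w)$ has $m$ terms bounded by (\ref{diagonal}) and $m(m-1)$ terms bounded by
  (\ref{off diagonal}). This gives the stated estimate.
\end{proof}

\begin{proposition}
  \label{harmonic dispersing}
  Let $(b,\mu)$ be a harmonic pair on $G$, let $m \geq 1$, and let
  $$
    C > \frac{\kappa_m}{m\sigma}
    \,.
  $$
  Then for every non-empty finite $E \subset G$ there is an $(E,C)$-dispersing set with
  at most $m+1$ elements.
\end{proposition}

\begin{proof}
  Take $\rho$ as in proposition \ref{dimension count} and $w$ as in proposition
  \ref{moments}. Since $\Exp\sqrt{\gamma(w)} \leq \sqrt{\Exp\,\gamma(w)}$, we have
  $$
    \Exp\Big( \alpha(w) - 4m\rho^2 - \sqrt{\gamma(w)/C} \Big)
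    \geq
    \Big( m\sigma - \sqrt{m\sigma\kappa_m/C} \Big)\,t - 4m\rho^2 - O(t^{1/2})
    \,.
  $$
  The coefficient of $t$ is positive by the choice of $C$. So for large $t$ some
  tuple $w$ satisfies (\ref{good tuple}), and proposition \ref{dimension count} applies.
\end{proof}

\paragraph{Remark.}
The set $E$ enters only through $\rho$, and therefore affects only the length of the
random walk. This is the reason why $C$ is uniform in $E$.

\subsection{Construction of harmonic pairs}

For finitely generated groups there is a canonical choice.

\begin{proposition}
  \label{canonical pair}
  Let $G$ be generated by $d$ elements, and suppose that $\beta = \betti(G) > 0$.
  Then $G$ carries a harmonic pair with
  $$
    \frac{\kappa_m}{m\sigma} \leq \frac{d+m+1}{m\beta}
  $$
  for all $m \geq 1$.
\end{proposition}

\begin{proof}
  We use the notation of (B2). For $g \in G$ let $c_g$ be the 1-chain of an edge path from
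  $1$ to $g$, and put
  $$
    b(g) = c_g P
    \,.
  $$
  Two choices of $c_g$ differ by a finitely supported cycle, which is annihilated by $P$.
  So $b$ is well defined. Since $c_g + g\,c_h$ is the chain of a path from $1$ to $gh$, the map $b$
  is a cocycle. On the generators it is given by
  $$
    b(x_j) = e_jP\,, \qquad b(x_j^{-1}) = -x_j^{-1}e_jP
    \,.
  $$
  Let $\mu$ be the average of the $2d$ point masses at $x_1^{\pm 1}, \dots, x_d^{\pm 1}$.
  The chain $\sum_j (x_j^{-1}e_j - e_j)$ equals $\partial^*(1)$. It is orthogonal to
  $\ker\partial$, and hence annihilated by $P$. This says that $\sum_s \mu(s)b(s) = 0$.

  For both signs we have $b(x_j^{\pm 1})^*\,b(x_j^{\pm 1}) = Pe_j^*e_jP$. Since
  $\sum_j e_j^*e_j$ is the identity matrix, $Q = P/d$. Thus $\sigma = \beta/d > 0$ and
  $\|Q\| = 1/d$. Each $b(x_j^{\pm 1})$ has operator norm at most $1$, so $\|R\| \leq 1$.
  It follows that $\kappa_m \leq (d+m+1)/d$.
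\end{proof}

In general we start from an arbitrary non-trivial cocycle and modify it.

\begin{proposition}
  \label{general pair}
  Every group $G$ with $\betti(G) > 0$ carries a harmonic pair.
\end{proposition}

\begin{proof}
  By (B1), the group $G$ is non-amenable and has a cocycle $b_0 : G \to \ell^2 G$ which is
  not a coboundary. Write $G$ as the union of finitely generated subgroups
  $H_0 \subset H_1 \subset \cdots$ with $H_0$ non-amenable. Suppose that for each $j$ there
  is $\xi_j \in \ell^2 G$ with $b_0(h) = h\xi_j - \xi_j$ for all $h \in H_j$. Then
  $\xi_j - \xi_0$ is fixed by the infinite group $H_0$, so it is zero. This would make $b_0$ a
  coboundary. Hence there is a finitely generated non-amenable subgroup $H$ such that the
  restriction $b_0 : H \to \ell^2 G$ is not a coboundary.

  Let $\mu$ be the uniform measure on a finite symmetric generating set of $H$.
  As a representation of $H$, the space $\ell^2 G$ is a multiple of the regular representation.
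  By Kesten's theorem \cite{Kesten}, the operator $\sum_s \mu(s)\,s$ therefore has norm less
  than $1$. Put
  $$
    \xi = \Big(1 - \sum_s \mu(s)\,s\Big)^{-1} \sum_s \mu(s)\,b_0(s)\,,
    \qquad
    b_1(g) = b_0(g) + g\xi - \xi
    \,.
  $$
  Then $b_1$ is a cocycle on $G$ with $\sum_s \mu(s)b_1(s) = 0$. It does not vanish on $H$,
  so it does not vanish on the support of $\mu$.

  It remains to make the values on the support bounded. Each $\eta \in \ell^2 G$ defines a
  closed operator affiliated with $LG$. The spectral projection $p \in LG$ of $|\eta|$ for the
  interval $[0,r]$ satisfies $\eta p \in LG$ and $\tau(1-p) \leq \|\eta\|_2^2/r^2$.
  Let $q_r$ be the meet of these projections for the finitely many vectors $\eta = b_1(s)$
  with $s$ in the support of $\mu$. Then $b_1(s)q_r \in LG$ for these $s$. Moreover
  $\tau(1 - q_r) \to 0$ as $r \to \infty$, so that $b_1(s)q_r \to b_1(s)$ in $\ell^2 G$.

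  Right multiplication by $q_r$ commutes with the left action of $G$. Hence
  $b(g) = b_1(g)q_r$ is a cocycle with $\sum_s \mu(s)b(s) = 0$. For large $r$ it does not
  vanish on the support of $\mu$, and $(b,\mu)$ is a harmonic pair.
\end{proof}

\section{Groups with paradoxical towers}
\label{groups}

\subsection{Groups with positive first $\ell^2$-Betti number}

\begin{theorem}
  \label{betti theorem}
  Every countable group $G$ with $\betti(G) > 0$ has paradoxical towers.
  If $G$ is generated by $d$ elements and $\beta = \betti(G) > 0$, then
  \begin{enumerate}
    \item $G$ has $n$-paradoxical towers for
      $n = 4\big(\lfloor (d+2)^2/\beta^2 \rfloor + 1\big)$;
    \item $G$ has $(m+1)$-paradoxical towers for every $m \geq 1$ with $m(\beta - 1) > d + 1$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The group $G$ is infinite by (B1). Propositions \ref{general pair} and
  \ref{harmonic dispersing}, with $m = 1$, verify condition 3 of theorem \ref{criterion}.
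  So $G$ has paradoxical towers.

  If $G$ is generated by $d$ elements, use instead the harmonic pair of proposition
  \ref{canonical pair}. For every $C > (d+m+1)/(m\beta)$ and every $E$ we obtain an
  $(E,C)$-dispersing set with at most $m+1$ elements. For the first bound take $m = 1$ and
  $C^2 = \lfloor (d+2)^2/\beta^2 \rfloor + 1$, and apply proposition \ref{amplification}.
  For the second, note that $m(\beta-1) > d+1$ allows us to take $C = 1$.
  In both cases the first statement of theorem \ref{criterion} finishes the proof.
\end{proof}

\paragraph{Example.}
Osin and Thom \cite{OsinThom} construct finitely generated simple groups with positive
first $\ell^2$-Betti number. All of these have paradoxical towers.

\subsection{Free subgroups}

\begin{theorem}
  \label{torsion theorem}
  The following statements hold.
  \begin{enumerate}
    \item There is an infinite torsion group, generated by six elements, which has
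      3-paradoxical towers.
    \item For every prime $p$ there is an infinite, finitely generated, residually finite
      $p$-group which has paradoxical towers.
    \item Every non-trivial group with 2-paradoxical towers contains $F_2$.
  \end{enumerate}
  In particular, a group with paradoxical towers need not contain $F_2$.
\end{theorem}

\begin{proof}
  By (B3) there is a torsion group generated by $d = 6$ elements with $\beta > 9/2$.
  Then $2(\beta - 1) > 7 = d + 1$, so theorem \ref{betti theorem} applies with $m = 2$.
  This proves the first statement. The second follows from (B3) and
  theorem \ref{betti theorem} as well. All these groups are infinite by (B1).

  The third statement is the usual ping-pong argument. Choose $c \neq 1$, and let $A_1, A_2$ and
  $g_1, g_2$ be as in definition \ref{towers} for $D = \{1,c\}$. Neither $A_i$ is all of
  $G$, since $A_i \cap cA_i = \emptyset$. As $G = g_1A_1 \cup g_2A_2$, both are non-empty.
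  Put $h = g_2^{-1}g_1$ and $k = chc^{-1}$, and consider the four disjoint non-empty sets
  $$
    X_h = A_2\,, \quad X_{h^{-1}} = A_1\,, \quad X_k = cA_2\,, \quad X_{k^{-1}} = cA_1
    \,.
  $$
  The covering condition says that $u\,(G \setminus X_{u^{-1}}) \subset X_u$ for each of
  the four letters $u$. Let $u_l \cdots u_1$ be a non-empty reduced word in these letters.
  Choose a letter $u$ different from $u_1^{-1}$ and from $u_l$, and choose $x \in X_u$.
  By induction $u_j \cdots u_1x \in X_{u_j}$ for all $j$. So $u_l \cdots u_1x \neq x$.
  Hence $h$ and $k$ generate a free group of rank two.
\end{proof}

\subsection{Extensions}

The counting inequality also behaves well with respect to normal subgroups.

\begin{theorem}
  \label{extensions}
  Let $N$ be a normal subgroup of $G$. If $N$ has $n$-paradoxical towers and $G/N$ has
  $m$-paradoxical towers, then $G$ has $nm$-paradoxical towers.
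\end{theorem}

\begin{proof}
  Let $\pi : G \to G/N$ be the projection, and let $E \subset G$ be finite and non-empty.
  Put $E_N = EE^{-1} \cap N$. By theorem \ref{criterion} there is a set $S_N \subset N$ with at
  most $n$ elements which is $(E_N,1)$-dispersing in $N$. Apply proposition
  \ref{towers to dispersing} to $G/N$ with $D = \pi(E)^{-1}$ and $C = 1$, and lift the
  resulting set to $G$. This gives a set $S' \subset G$ with at most $m$ elements and a map
  $s : G/N \to S'$ such that the sets
  $$
    D_q = \pi(E)^{-1}\,\pi(s(q))\,q\,, \qquad q \in G/N,
  $$
  are pairwise disjoint. By theorem \ref{criterion} it suffices to show that $S_NS'$ is
  $(E,1)$-dispersing.

  Let $F$ and $Y$ be finite with $S_NS'F \subset EY$. Fix $q \in G/N$ and put
  $$
    F_q = F \cap \pi^{-1}(q)\,, \qquad Y_q = Y \cap \pi^{-1}(D_q)
    \,.
  $$
  Let $Nz$ be the coset lying over $\pi(s(q))\,q$. Then
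  $S_N\,s(q)F_q \subset EY_q \cap Nz$. For $y \in Y_q$ choose a point $y' \in Ey \cap Nz$.
  Then $Ey \cap Nz \subset E_N\,y'$. If $Y'$ is the set of these points, we get the inclusion
  $$
    S_N\,\big(s(q)F_q\,z^{-1}\big) \subset E_N\,\big(Y'z^{-1}\big)
  $$
  of subsets of $N$. Hence $|F_q| \leq |Y'| \leq |Y_q|$. The sets $Y_q$ are pairwise
  disjoint, so summing over $q$ gives $|F| \leq |Y|$.
\end{proof}

\paragraph{Example.}
A group has paradoxical towers if it has a finite subnormal series in which every
factor has positive first $\ell^2$-Betti number. No condition on the extensions is needed.

\section{Crossed products}
\label{crossed products}

We close with the application for which paradoxical towers were designed.
Let $H$ be an infinite countable group with paradoxical towers, and let $K$ be any countable
group. The main theorem of \cite{GGKN} states that every amenable minimal action of
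$H \times K$ on a compact metrizable space $X$ has dynamical comparison. If the action is
also topologically free, then $C(X) \rtimes (H \times K)$ is a Kirchberg algebra satisfying
the universal coefficient theorem. Theorem \ref{betti theorem} therefore has the following
consequence.

\begin{corollary}
  Let $H$ and $K$ be countable groups with $\betti(H) > 0$. For every amenable, minimal and
  topologically free action of $H \times K$ on a compact metrizable space $X$, the crossed
  product $C(X) \rtimes (H \times K)$ is a Kirchberg algebra satisfying the universal
  coefficient theorem.
\end{corollary}

\paragraph{Remark.}
Only exact groups admit amenable actions on compact spaces. We do not know whether the
torsion groups in theorem \ref{torsion theorem} can be chosen to be exact. Exactness plays no
role in the definition of paradoxical towers or in any of the proofs above.

\appendix

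\section{Hall's theorem for hypergraphs}

By a \emph{hypergraph} we mean a finite set of non-empty finite subsets, called edges,
of some vertex set. A \emph{matching} is a set of pairwise disjoint edges.
A set $\mathcal{K}$ of edges \emph{pins} a matching $\mathcal{M}$ if every edge of $\mathcal{M}$
meets some edge of $\mathcal{K}$. The following result is used in
proposition \ref{dispersing to towers}.

\begin{theorem}[Aharoni--Haxell \cite{AharoniHaxell}]
  \label{AH}
  Let $(H_x)_{x \in I}$ be a finite family of hypergraphs on a common vertex set. Suppose
  that for every $F \subset I$ the hypergraph $H_F = \bigcup_{x \in F} H_x$ contains a matching
  which cannot be pinned by fewer than $|F|$ edges of $H_F$. Then one can choose an edge of
  $H_x$ for each $x \in I$ in such a way that the edges chosen for distinct indices are disjoint.
\end{theorem}

\end{document}
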